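# Hamiltonian monodromy of exact Lagrangians: unstable rigidity and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porcelli proved that, under an orientation hypothesis, the Hamiltonian monodromy of a relatively exact Lagrangian $L$ acts trivially on generalised homology. We pass from homology to homotopy. If $L$ is simply connected and spin, every monodromy is homotopic to the identity at each prime $p\ge\dim L$, and the monodromies form a finite nilpotent group up to homotopy. We also show that the hypotheses are needed. The orientation hypothesis can be omitted exactly for sums of shifts of mod 2 homology. Without it, the monodromy can be the whole level 2 congruence subgroup. Even under the strongest orientation hypothesis, a monodromy need not be homotopic to the identity.

## 1. Introduction

As in [P], let $M$ be a product of closed symplectic manifolds and Liouville manifolds. Let $L\subset M$ be a closed connected Lagrangian of dimension $n$ with $\omega(\pi_2(M,L))=0$. Let $\mathcal G_L\subset\mathrm{Diff}(L)$ consist of the restrictions of compactly supported Hamiltonian diffeomorphisms preserving $L$. Let $\mathcal H_L$ be its image in the group of homotopy classes of self-equivalences of $L$.

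Let $\mathcal D$ be the space of maps $(D^2,\partial D^2)\to(M,L)$, and $\mathcal D^0$ the component of the constant discs. Put $\xi=\mathrm{Ind}-\mathrm{ev}^*TL$, where $\mathrm{Ind}$ is the Cauchy–Riemann index bundle and $\mathrm{ev}$ is evaluation at $1$. Call $(M,L)$ *stably polarised* if, after adding trivial bundles, $TL$ extends to a Lagrangian subbundle of $TM$. In that case $\xi$ is stably trivial [P, §4.2].

### Previous results

Hu, Lalonde and Leclercq [HLL] proved that $\mathcal G_L$ acts trivially on $H_*(L;\mathbb F_2)$, with an integral version under spin hypotheses. The main theorem of Porcelli [P, Theorem 1.8] says:

> If $\xi$ is orientable for a ring spectrum $R$, then every $\phi\in\mathcal G_L$ induces the identity of the $R$-module $\Sigma^\infty_+L\wedge R$, up to homotopy.

Under stronger hypotheses he proved the same for the free loop space. He also drew unstable conclusions for homotopy spheres, surfaces and aspherical manifolds. J. Smith [S] showed that $\mathcal G_L$ preserves orientations, with no spin hypothesis. The papers [DE, PS, CP] constrain smooth isotopy classes of monodromies that are already homotopic to the identity.

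Two questions remain. Can homology be replaced by homotopy? Can the orientation hypothesis be removed?

### New results

Write $P(x,y)$ for the space of paths from $x$ to $y$. For a connected space $Y$, let $\ell:Y\to Y_{(p)}$ be the fibrewise localisation, which keeps $\pi_1$ and localises the higher homotopy groups at $p$. Consider the condition

**(O)** $w_2(L)$ vanishes on the kernel of $\pi_2L\to\pi_2M$.

It holds if $L$ is spin or relatively spin. It also follows from Porcelli's hypothesis for $R=H\mathbb Z$.

**Theorem 1 (rigidity).** *Let $\phi\in\mathcal G_L$.*

*(a) Suppose $\xi$ is $R$-orientable on $\mathcal D^0$. Then the parametrised spectrum $x\mapsto R\wedge P(x,\phi x)_+$ over $L$ has a section with augmentation $1\in R^0(L)$. This implies Porcelli's conclusion. If $L$ is simply connected and $R$ is an $E_\infty$-ring, then $\phi^*$ is equivalent to the identity functor of the $\infty$-category of local systems of $R$-modules on $L$.*

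*(b) Suppose (O) holds, and let $p\ge n$ be prime. There is a connected finite covering $c:L'\to L$, of degree prime to $p$, such that $\ell\phi c\simeq\ell c$. In particular $\phi$ acts trivially on $\pi_{\ge2}(L)\otimes\mathbb Z_{(p)}$, up to change of base point.*

*(c) Suppose (O) holds and $L$ is simply connected. Then $\phi_{(p)}\simeq\mathrm{id}$ for every prime $p\ge n$. The group $\mathcal H_L$ is finite and nilpotent, and every prime dividing its order is less than $n$.*

**Theorem 2 (optimality).** *All examples below are closed, simply connected, exact Lagrangians in Weinstein manifolds.*

*(a) Let $E$ be a spectrum. The group $\mathcal G_L$ acts trivially on $E_*(L)$ for all $(M,L)$ if and only if $E$ is a wedge of shifts of $H\mathbb F_2$.*

*(b) For all $r\ge1$ and $n\ge15$ there is an $L$ with $H_3(L;\mathbb Z)=\mathbb Z^r$ for which the image of $\mathcal G_L$ in $GL_r(\mathbb Z)$ is exactly $\ker\big(GL_r(\mathbb Z)\to GL_r(\mathbb F_2)\big)$.*

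*(c) For each prime $p$ there is a stably polarised pair $(M,L)$ such that $\mathcal G_L$ acts nontrivially on $\pi_*(L)$ and $p$ divides $|\mathcal H_L|$. One can take $n=35$ for $p=2$, and $n=16p-5$ for odd $p$.*

Thus Theorem 1(c) fails without (O), and its linear bound on primes is optimal up to a constant factor. To my knowledge, no monodromy of a closed relatively exact Lagrangian was previously known to be homotopically nontrivial.

Theorem 2 comes from a general construction. A *bundle map* always means a fibrewise linear isomorphism.

**Theorem 3 (realisation).** *Let $K$ be a connected finite simplicial complex of dimension $e\ge1$, let $V$ be a real vector bundle on $K$, and let $n\ge4e+7$. There are a Weinstein manifold $M^{2n}$, a closed simply connected Lagrangian $L\subset M$, and an $(n-e-1)$-connected map $\rho:L\to\Sigma K$ with the following property.*

*Let $f:K\to K$ be a simple homotopy equivalence, covered by a bundle map $\bar f$ of $V$ whose map on the Thom space $\mathrm{Th}(V)$ is stably homotopic to the identity. Then some $\phi\in\mathcal G_L$ satisfies $\rho\phi\simeq(\Sigma f)\rho$.*

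*If $V$ is trivial, then $(M,L)$ is stably polarised.*

**Sources of ideas.** Theorem 1 uses Porcelli's moduli space. The passage from linear to nonlinear information in Proposition 7 is in the spirit of the rational results of [CPRW, MSZ]. Theorem 3 uses Wall's thickenings [W] and a variant of Lagrangian surgery [Po, MW]. Building Lagrangians from families of functions and pseudoisotopy theory goes back to [EG]. Families of functions also underlie the counterexample to the nearby Lagrangian conjecture [OAI].

## 2. Proof of Theorem 1

### 2.1. A fibrewise section

The only input from holomorphic curves is the following.

**Proposition 4** ([P, §§4.1–4.2 and Lemma 1.12]). *For $\phi\in\mathcal G_L$ there are a compact manifold $\mathcal W$ with $\partial\mathcal W=L\sqcup\mathcal P$ and a map $u:\mathcal W\to\mathcal D^0$, restricting on $L$ to the inclusion of constant discs, with these properties. If $\pi=\mathrm{ev}\circ u$, then $T\mathcal W-\pi^*TL$ is stably isomorphic to $u^*\xi$, and $\phi\circ\pi|_{\mathcal P}\simeq\pi|_{\mathcal P}$.*

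We also use parametrised Poincaré duality [K, MS]. For a fibration $E\to L$ over a closed manifold there is an isomorphism, natural in $E$,
$$R_0(E^{-TL})\cong\pi_0\,\mathrm{Sections}\big(L;\ x\mapsto R\wedge(E_x)_+\big).\tag{1}$$
For $E=L$ this is Atiyah duality, which sends $[L]$ to $1$.

*Proof of Theorem 1(a).* Let $q:E\to L$ be the fibration with fibres $P(x,\phi x)$. The homotopy in Proposition 4 lifts $\pi|_{\mathcal P}$ to $E$.

Choose an $R$-orientation of $T\mathcal W-\pi^*TL$. After multiplying by the pullback of a unit of $R^0(L)$, it is the canonical one over $L$. We obtain a class $[\mathcal P]\in R_0(E^{-TL})$, and the bordism $\mathcal W$ gives $q_*[\mathcal P]=[L]$. By (1), this class is a section $\sigma$ with augmentation $1$.

Taking the colimit over $L$, the section gives a map $\Sigma^\infty_+L\to R\wedge E_+$. This extends to an $R$-linear right inverse of $R\wedge q$. Since $\phi q\simeq q$, Porcelli's conclusion follows.

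Now let $L$ be simply connected and $R$ an $E_\infty$-ring. For a local system $\mathcal F$, parallel transport gives maps
$$R\wedge P(x,\phi x)_+\to\mathrm{Hom}_R(\mathcal F_x,\mathcal F_{\phi x}).$$
So $\sigma$ defines a natural transformation $\mathrm{id}\to\phi^*$. Thom classes lift to the connective cover $R'$ of $R$, so we may construct $\sigma$ over $R'$. As $P(x,\phi x)$ is connected, $\pi_0(R'\wedge P(x,\phi x)_+)=\pi_0R'$. Hence $\sigma_x$ is homotopic to the class of a single path, and the transformation is an equivalence. ∎

### 2.2. Two lemmas

We will turn a linear combination of paths into a single path by taking a barycentre. For a set $S$, let $\mathbb Z_{(p)}[S]_1$ be the set of finite sums $\sum a_i[x_i]$ with $a_i\in\mathbb Z_{(p)}$ and $\sum a_i=1$.

**Lemma 5.** *For $p$-local nilpotent groups $N$ of class less than $p$, there is a map $\mathrm{bar}:\mathbb Z_{(p)}[N]_1\to N$ that is natural for homomorphisms and commutes with left translations.*

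*Proof.* The Lazard correspondence [La] makes $N$ functorially into a Lie algebra $\log N$ over $\mathbb Z_{(p)}$. We claim that
$$\sum a_i\log(b^{-1}x_i)=0$$
has a unique solution $b\in N$.

Let $Z$ be the centre of $N$. Both $Z$ and $N/Z$ are $p$-local. By induction on the class, there is a unique solution in $N/Z$. For any lift $b$ of it, the sum lies in $\log Z$. Replacing $b$ by $bz$, with $z\in Z$, subtracts $\log z$ from the sum. So exactly one lift is a solution.

Define $\mathrm{bar}(\sum a_i[x_i])=b$. Both properties follow from uniqueness. ∎

Write $\gamma_1G=G$ and $\gamma_{d+1}G=[\gamma_dG,G]$.

**Lemma 6.** *Let $G$ be a connected simplicial group that is free in each degree. Then $\pi_i(\gamma_pG)\otimes\mathbb Z_{(p)}=0$ for $i<p$.*

*Proof.* By the Magnus–Witt theorem, $\gamma_dG/\gamma_{d+1}G=\mathrm{Lie}_d(G^{\rm ab})$. Choose a weak equivalence $G'\to G$ from a Kan loop group. Both abelianisations compute the shifted reduced homology of $BG$, so the map between them is a simplicial homotopy equivalence. Thus $G'\to G$ is a weak equivalence on each $\gamma_d/\gamma_{d+1}$, and hence on each $\gamma_d$. Curtis's theorem [Cu] now says that the connectivity of $\gamma_dG$ tends to infinity with $d$.

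Put $A=G^{\rm ab}\otimes\mathbb Z_{(p)}$. It remains to prove
$$\pi_i\mathrm{Lie}_d(A)=0\quad\text{for }i<\min(d,p).$$
We use induction on $d$. The case $d=1$ is connectedness.

The free Lie algebra $\mathfrak l=\bigoplus_a\mathrm{Lie}_a(A)$ has Chevalley–Eilenberg homology only in weights $0$ and $1$. For $d\ge2$ this gives an exact sequence of simplicial modules
$$0\to(\Lambda^d\mathfrak l)_d\to\cdots\to(\Lambda^2\mathfrak l)_d\to\mathrm{Lie}_d(A)\to0.$$
Each term of this resolution is a sum of modules $\bigotimes_{a<d}\Lambda^{j_a}\mathrm{Lie}_a(A)$ with $\sum aj_a=d$. By the Künneth theorem, it suffices to show that $\Lambda^j\mathrm{Lie}_a(A)$, for $a<d$, has no homotopy below degree $\min(aj,p)$.

If $j<p$, this module is a direct summand of $\mathrm{Lie}_a(A)^{\otimes j}$, and the inductive hypothesis applies. If $j\ge p$, use décalage [I, I.4.3.2.1]: the $j$th exterior power of a connected simplicial free module has no homotopy below degree $j$. ∎

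### 2.3. Cancelling maps of degree one

Let $\pi:\mathcal P\to L$ be a map of closed $n$-manifolds, with $L$ connected. An orientation of $T\mathcal P-\pi^*TL$ defines a degree in $H_n(L;\mathbb Z^{w_1})=\mathbb Z$.

**Proposition 7.** *Let $p\ge n$ be prime, and suppose $\pi$ has degree prime to $p$. Let $f_0,f_1:L\to Y$ be maps to a connected space with $f_0\pi\simeq f_1\pi$. Then $\ell f_0c\simeq\ell f_1c$ for some connected finite covering $c:L'\to L$ of degree prime to $p$.*

*Proof.* Let $G$ be the Kan loop group of $Y$ and $G^0$ its identity component. Put $\Pi=\pi_1Y$ and $J=G\times_\Pi G$. The diagonal of $Y$ factors as
$$BG\to BJ\to B(G\times G).$$
The second map is a covering. The first is a bundle with fibre $G^0$, on which $(g,g')\in J$ acts by
$$x\mapsto gxg'^{-1}=(gg'^{-1})(g'xg'^{-1}).\tag{2}$$
Pull these back along $(f_0,f_1)$ to get $E\to\hat L\to L$. The given homotopy lifts $\pi$ to $E$.

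Some component $\mathcal P'$ of $\mathcal P$ has degree prime to $p$. Let $L'$ be the component of $\hat L$ to which it maps, and put $E'=E|_{L'}$. Since the degree is nonzero, $H_n(L';\mathbb Z^{w_1})\neq0$, so $L'$ is compact. The degrees of $c:L'\to L$ and of $\mathcal P'\to L'$ are both prime to $p$.

Divide $[\mathcal P']\in H_n(E';\mathbb Z_{(p)}^{w_1})$ by the latter degree, and apply (1) over $L'$ with $R=H\mathbb Z_{(p)}$. We get a section of the associated $J$-bundle over $L'$ with fibre $\mathbb Z_{(p)}[G^0]_1$.

Let $N$ be the degreewise $p$-localisation of $G^0/\gamma_pG^0$, and let $\iota:G^0\to N$ be the natural map. The action (2) is an automorphism followed by a left translation. It therefore induces an action on $N$. By Lemma 5, the simplicial map
$$\mathbb Z_{(p)}[G^0]_1\to\mathbb Z_{(p)}[N]_1\xrightarrow{\ \mathrm{bar}\ }N$$
is $J$-equivariant. So the associated bundle over $L'$ with fibre $N$ has a section.

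Put
$$\bar G=(N\rtimes G)/\{(\iota(g)^{-1},g):g\in G^0\}.$$
This is an extension of $\Pi$ by $N$, and it receives a map from $G$. Our $N$-bundle is the pullback of $B\bar G\to B(\bar G\times_\Pi\bar G)$. Its section therefore shows that $f_0c$ and $f_1c$ become homotopic in $B\bar G$.

Finally, $G^0$ is connected and degreewise free. By Lemma 6, $Y_{(p)}\to B\bar G$ is an isomorphism on $\pi_i$ for $i\le p$ and is onto for $i=p+1$. Since $\dim L'\le p$, the map $[L',Y_{(p)}]\to[L',B\bar G]$ is bijective. ∎

*Proof of Theorem 1(b) and (c).* The group $\pi_1\mathcal D^0$ is generated by loops of constant discs and by loops in a fibre of $\mathrm{ev}$. The bundle $\xi$ is trivial on the former. The latter are elements $\alpha\in\pi_3(M,L)$, and $w_1(\xi)(\alpha)=w_2(L)(\partial\alpha)$ by [G, Theorem 1.1]. So (O) says exactly that $\xi$ is orientable on $\mathcal D^0$.

The bordism $\mathcal W$ now shows that $\pi:\mathcal P\to L$ has degree one. Proposition 7, applied to $\mathrm{id}$ and $\phi$, proves (b).

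If $L$ is simply connected, then $L'=L$, so $\phi_{(p)}\simeq\mathrm{id}$. The map $[L,L]\to[L,L_{(p)}]$ is finite-to-one [HMR, II.5], so $\mathcal H_L$ is finite. By (a), $\mathcal H_L$ lies in the group $\mathcal E_*(L)$ of self-equivalences acting trivially on integral homology. That group is nilpotent [DZ], and $\mathcal E_*(L)\to\mathcal E_*(L_{(p)})$ is its $p$-localisation [Ma]. The kernel consists of elements of order prime to $p$, and it contains $\mathcal H_L$. ∎

## 3. Proof of Theorem 3

We construct two Lagrangian spheres that meet along a thickening of $K$, and perform surgery along their intersection. The resulting Lagrangian sees $\Sigma K$. The isotopy that moves it will only require information about $\mathrm{Th}(V)$.

### 3.1. Two standard facts

Call a compact connected $m$-manifold *thin* if it is built from handles of index at most $d$, where $m\ge\max(2d+3,7)$.

**Lemma 8** (compare [W]). *Let $W$ be a thin $m$-manifold.*

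1. *Taking differentials is a bijection from isotopy classes of embeddings of $W$ in the interior of an $m$-manifold $Y$ to homotopy classes of bundle maps $TW\to TY$.*
2. *A bundle map $TW\to TW$ covering a simple homotopy equivalence is homotopic to the differential of a diffeomorphism.*
3. *If $W$ is simply connected, a diffeomorphism whose differential is homotopic to the identity through bundle maps is isotopic to the identity. The isotopy need not fix $\partial W$ pointwise.*

*Proof.* For immersions, (1) is the Smale–Hirsch theorem. Since $2d+1<m$, generic immersions and regular homotopies are injective on a $d$-dimensional spine, and hence near it. The manifold $W$ can be shrunk by an isotopy into any neighbourhood of the spine. This proves (1).

For (2), represent the bundle map by an embedding $W\to\mathrm{int}\,W$. The spine has codimension at least three, so general position, excision and duality show that the complement is an $h$-cobordism. Its torsion vanishes. It is therefore a product, and we stretch the embedding across it.

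For (3), use (1) and isotopy extension to make the diffeomorphism the identity outside a collar. It is then a pseudoisotopy of $\partial W$, which is simply connected of dimension at least six. By Cerf's theorem [Ce], the space of such pseudoisotopies is connected. ∎

**Lemma 9** (see [EGL, §2]). *Let $L_0$ be a compact Lagrangian in a Weinstein domain $M_0$, conical near its Legendrian boundary in $\partial M_0$. Let $C$ be a compact manifold with $\partial C=\partial L_0$. One can attach Weinstein handles to $M_0$ so that $L_0$ extends to a closed Lagrangian $L_0\cup C$. The new domain deformation retracts onto $M_0\cup C$.*

*Proof.* Decompose $C$ into handles relative to $\partial C$. The attaching sphere of the first handle, of index $i$, is isotropic in $\partial M_0$. Its framing in $\partial L_0$ trivialises its conformal symplectic normal bundle. Attach the corresponding Weinstein handle, modelled on $T^*\mathbb R^i\times\mathbb C^{n-i}$. The Lagrangian $\mathbb R^i\times\mathbb R^{n-i}$ is tangent to the Liouville field and extends $L_0$ by the required handle. Repeat. ∎

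### 3.2. Thickening

Every object defined below without reference to $f$ is chosen independently of $f$.

By adding or removing trivial summands, assume that $V$ has rank $k=e+2$. Bundles and bundle maps of this rank over $K$ are in the stable range, so the hypothesis on $\bar f$ is unaffected.

Take a smooth regular neighbourhood of $K$ in $\mathbb R^{2e+1}$. Over it, choose a bundle $V^\perp$ of rank $n-3e-4$ with $V\oplus V^\perp$ trivial. Let $W$ be the disc bundle of $V^\perp$. It is thin, has handles of index at most $e$, and is simple homotopy equivalent to $K$. Regard $V$ as a Euclidean bundle over $W$. Its total space is embedded with codimension zero in $\mathbb R^{n-1}\subset S^{n-1}$. This trivialises $TW\oplus V$.

Let $W'$ be the complement of a collar of $\partial W$. Choose a smooth function $g:W\to[0,4]$ that vanishes on $W'$ and equals $4$ on $\partial W$. Outside $W'$, require it to be a function of the collar coordinate with positive derivative. For $y\in V_w$ put
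$$h(w,y)=g(w)-\tfrac12|y|^2,\qquad r(w,y)=g(w)+\tfrac12|y|^2,\qquad U=\{r\le3\}.$$
Then $U$ is thin, and $dh$ vanishes exactly where $r=0$.

Given $(f,\bar f)$, choose a bundle map of $TW$ over $f$ whose sum with $\bar f$ preserves the trivialisation of $TW\oplus V$ up to homotopy. This is possible because $TW$ is in the stable range. By Lemma 8(2), we may take $f$ to be a diffeomorphism of $W$ with this differential, and a product on the collar. We may take $\bar f$ to be an isometry. Then $\bar f$ preserves $h$ and $r$.

The Jacobian $U\to GL_{n-1}(\mathbb R)$ of $\bar f$ is homotopic to the constant map at the identity. By Lemma 8(1) and isotopy extension, there is an isotopy $F^0_u$ of $S^{n-1}$ with $F^0_0=\mathrm{id}$ and $F^0_1|_U=\bar f$.

### 3.3. An invariant function

Write $S^n=(S^{n-1}\times\mathbb R)\cup\{\pm\infty\}$, and identify $S^n\setminus\{+\infty\}$ with $\mathbb R^n$ by $(q,t)\mapsto \exp(t)q$.

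Choose a cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Choose a compactly supported function $\beta$ such that $s-\beta(s)$ has exactly two critical points, a nondegenerate local maximum followed by a nondegenerate local minimum. For small $\varepsilon>0$ define
$$H(q,t)=t-\varepsilon\,\chi(r(q))\,\beta\!\left(\frac{t-h(q)}{\varepsilon}\right)\quad(q\in U),\qquad H(q,t)=t\quad(q\notin U).$$

Over $U$, use the coordinate $s=t-h(q)$, so that
$$H=h(q)+s-\varepsilon\chi(r(q))\beta(s/\varepsilon).$$
Where $r\ge2$ we have $\partial_sH=1$. Where $1\le r\le2$ we have $d_qH=dh+O(\varepsilon)\ne0$. So the critical set of $H$ consists of two copies of $W'$, with values $c<c'$.

The lower copy comes from the local minimum in $s$. Near it, writing $z=(w,s)$,
$$H=c+\tilde g(z)-\tfrac12|y|^2,\qquad\tilde g(w,s)=g(w)+\mu(s),\tag{3}$$
where $\mu$ has a nondegenerate minimum with value zero.

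Choose $T$ so that $H=t$ for $|t|\ge T$, and $|H|\le T$ for $|t|\le T$. Put $a=-T-1$ and choose $b\in(c,c')$. With the convention $H(-\infty)=-\infty$, set
$$D=\{H\le a\},\qquad X^+=\{H\le b\},\qquad X=H^{-1}[a,b].$$
The set $D$ is a round disc in $\mathbb R^n$.

Choose a smooth function $u(t)\in[0,1]$ equal to $1$ for $|t|\le T$ and to $0$ for $|t|\ge T+1$. Define a diffeomorphism of $S^n$ by
$$F(q,t)=(F^0_{u(t)}(q),t).$$
It preserves $H$ and is the identity on $D$. In the coordinates of (3) it is $\bar f\times\mathrm{id}_s$.

**Lemma 10.** *There is an isotopy $G_u$ of $S^n$ with $G_0=\mathrm{id}$, $G_u(X)=X$ for all $u$, and $G_1|_X=F|_X$.*

*Proof.* For small $\delta>0$, the set $D'=\{H\le c-\delta\}$ is a disc. Apply Morse theory to (3), after perturbing $\tilde g$ to a Morse function with indices at most $e$. The critical points of the perturbed $H$ near level $c$ are those of the perturbed $\tilde g$, with descending discs multiplied by the fibres of $V$.

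This has two consequences. First, $X^+$ has handles of index at most $e+k$. It is thin, because $n\ge2(e+k)+3$. Second, up to homotopy, $X^+$ is $D'$ with the disc bundle $\{\tilde g=0,\ \frac12|y|^2\le\delta\}$ attached along its sphere bundle. We obtain homotopy equivalences
$$X^+\longrightarrow X^+/D'\longleftarrow\mathrm{Th}(V|_{W'}),$$
both of which commute with $F$.

The Thom space is $(k-1)$-connected and has homotopy dimension at most $e+k=2k-2$. By Freudenthal's theorem and the hypothesis on $\bar f$, its self-map is homotopic to the identity. Hence $F|_{X^+}\simeq\mathrm{id}$. The Jacobian of $F$ extends over $\mathbb R^n$ and is the identity at the origin. So $d(F|_{X^+})$ is homotopic to the identity as a bundle map. By Lemma 8(3), $F|_{X^+}$ is isotopic to the identity.

Restricting this isotopy to $D$ gives a loop in
$$\mathrm{Emb}(D,\mathrm{int}\,X^+)\simeq X^+\times O(n).$$
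Since $X^+$ is simply connected, this loop is homotopic to a loop of rotations of $D$. By parametrised isotopy extension, we can deform the isotopy, relative to its endpoints, until it preserves $D$. It then preserves $X$. Extend it to $S^n$. ∎

### 3.4. The Lagrangian

In the chart (3), put
$$\tilde r=\tilde g+\tfrac12|y|^2,\qquad N=\{\tilde r\le\kappa\}.$$
Here $\kappa>0$ is small enough that $N$ is compact and lies in $\mathrm{int}\,X$. The manifold $N$ is a thickening of $K$, and $\tilde r$ has no critical values in $(0,\kappa]$.

Choose a smooth U-shaped curve $\Gamma_0\subset[a,b]\times[1,\infty)$. It comes down the vertical line over $a$, is a graph over $(a,b)$, and goes up the vertical line over $b$. Require its height to be $1$ near $[c-\kappa,c+\kappa]$. Put
$$Q=\{\eta\,dH_x:\ x\in X,\ (H(x),\eta)\in\Gamma_0\}\subset T^*S^n.$$
This is a properly embedded submanifold, because $H$ is a submersion near $\partial X$. It is Lagrangian, because the Liouville form $\lambda$ restricts to $\eta\,dH$, which is pulled back from a curve. It meets the zero section exactly in $\{\tilde r=0\}$. Outside a compact set it equals the conormal cone
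$$\mathcal C=\{\eta\,dH_x:\ x\in\partial X,\ \eta>0\}.$$

We now perform the surgery. Choose a metric connection on $V$, the trivial one if $V$ is trivial. For $(z,y)\in N$ and $\tau\in[0,1]$, let $j(z,y,\tau)$ be the covector
$$\tau\big(d\tilde g+\langle y,\nabla\,\cdot\,\rangle\big)\quad\text{at the point }(z,(1-2\tau)y)\in N.$$
Here $\langle y,\nabla\cdot\rangle$ pairs $y$ with the vertical part of a tangent vector. The map $j$ has four properties.

1. It is independent of the connection. Two metric connections differ by a skew endomorphism $A$, and $\langle y,A(1-2\tau)y\rangle=0$. Hence $j$ intertwines $F\times\mathrm{id}$ with the cotangent lift of $F$.
2. At $\tau=0$ it parametrises the zero section. At $\tau=1$ it parametrises the graph of $dH$, by (3).
3. It is an embedding where $\tilde r>0$. Its value determines $z$, the position $x=(1-2\tau)y$, the vertical momentum $x^*=\tau y$, and the horizontal momentum $\tau\,d\tilde g$. We recover $y=x+2x^*$. We then recover $\tau$ smoothly, since $(d\tilde g,y)\ne0$.
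4. It satisfies
$$j^*\lambda=\tau\,d\tilde g+\tau\big\langle y,\nabla((1-2\tau)y)\big\rangle=\tau\,d\tilde r-d(\tau^2|y|^2).$$

Choose a smooth embedded arc $\Gamma\subset(0,\kappa]\times[0,1]$ from $(\kappa,0)$ to $(\kappa,1)$, shaped like the symbol $\subset$. It begins along $\tau=0$ and ends along $\tau=1$. Its first coordinate has just one critical point, a nondegenerate minimum. Put
$$\mathcal N=\{(z,y,\tau):(\tilde r(z,y),\tau)\in\Gamma\}\cong\partial N\times\Gamma.$$
By properties 3 and 4, $j|_{\mathcal N}$ is a Lagrangian embedding. Since $\tilde r(z,(1-2\tau)y)\le\tilde r(z,y)$, only the two ends of $j(\mathcal N)$ lie over points near $\partial N$. There it agrees with $S^n\cup Q$, by property 2.

Remove from $S^n\cup Q$ the part lying over $N$, and insert $j(\mathcal N)$. The result is an embedded Lagrangian $L^\circ\subset T^*S^n$.

Choose a disc bundle $D^*S^n$ so large that $L^\circ$ and $\mathcal C$ agree outside the disc bundle of half the radius. Apply Lemma 9 to $L^\circ\cap D^*S^n$, with $C=S^n\setminus\mathrm{int}\,X$. Let $L$ be the resulting closed Lagrangian, and $M$ the completion of the resulting domain. By construction,
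$$L=A_0\cup\mathcal N\cup A_1,\qquad A_0\cong A_1\cong S^n\setminus\mathrm{int}\,N.$$

Define $\rho:L\to\Sigma W\simeq\Sigma K$ by $\rho(w,s,y,\tau)=[w,\tau]$ on $\mathcal N$, sending $A_0$ and $A_1$ to the two poles. By general position, each $A_i$ is $(n-e-2)$-connected, and $\partial N\to W$ is $(n-e-1)$-connected. Comparing homotopy pushouts shows that $\rho$ is $(n-e-1)$-connected. In particular $L$ is simply connected, and hence exact.

### 3.5. The monodromy

Take the isotopy $G_u$ of Lemma 10 to be constant near $u=0$ and $u=1$. Let $\Phi_u$ be its cotangent lift, followed by fibrewise multiplication by a smooth function $m(u)>0$ with $m(0)=m(1)=1$.

Each $\Phi_u$ takes Lagrangians to Lagrangians. It preserves $\mathcal C$, because $G_u$ preserves both cooriented boundary components of $X$. Moreover $\Phi_1(L^\circ)=L^\circ$, by property 1 and because $F$ preserves $H$ and $N$.

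The set where $L^\circ$ and $\mathcal C$ differ is bounded. Choose $m\le1$, and sufficiently small while $G_u$ is moving. Then every $\Phi_u(L^\circ)$ agrees with $\mathcal C$ outside the half-radius disc bundle. Therefore
$$L_u=\big(\Phi_u(L^\circ)\cap D^*S^n\big)\cup C$$
is a smooth loop of embedded Lagrangians in $M$, based at $L$. Since $H^1(L;\mathbb R)=0$, there is a compactly supported Hamiltonian isotopy $\psi_u$ with $\psi_u(L)=L_u$. Put $\phi=\psi_1|_L$.

Define $\rho_u:L_u\to\Sigma W$ to be $\rho\circ\Phi_u^{-1}$ inside $D^*S^n$, extended over $C$ by the pole $\tau=1$. (Here $\rho$ is taken to be this pole on the whole conical end of $L^\circ$.) Property 1 gives $\rho_1=(\Sigma f)^{-1}\rho$. So $\rho_u\circ\psi_u$ is a homotopy from $\rho$ to $(\Sigma f)^{-1}\rho\phi$. This proves $\rho\phi\simeq(\Sigma f)\rho$.

### 3.6. The polarisation

Suppose $V$ is trivial. Over $N$, for each constant $\theta\in[0,2]$, consider the Lagrangian distribution
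$$\mathcal V_\theta=\ker d(z,\ x+\theta x^*).$$
The distribution $\mathcal V_0$ is the vertical one. On $j(\mathcal N)$ we have
$$(z,\ x+\theta x^*)=\big(z,\ (1+(\theta-2)\tau)y\big).$$

Now let $\theta$ depend on the point of $\Gamma$. Take it to be $0$ near the endpoints and $2$ away from the two straight segments. On the segment $\tau=1$, let it cross the value $1$ once, transversally. Extending by $\mathcal V_0$, we get a Lagrangian subbundle along $L^\circ$ that is homotopic to the vertical one.

The displayed formula shows that this subbundle is transverse to $TL^\circ$ except over two points of $\Gamma$:

- At $\tau=\theta=1$, the intersection is the trivial bundle $\mathbb R^k$.
- At the tip of $\Gamma$, the intersection is the trivial line bundle spanned by $\partial_\tau$.

Both crossing forms are definite. At the first point the same line rotates in each of the $k$ coordinate planes. The second is a nondegenerate fold.

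The stable Gauss map $L^\circ\to U/O$ can therefore be made constant outside collars of these two hypersurfaces. Across each collar it is the loop that rotates the intersection bundle through the angle $\pm\pi$. Those bundles are trivial, so after stabilisation each loop can be made independent of the point of the hypersurface. Thus the Gauss map factors through the interval $\Gamma$ and is null-homotopic.

By homotopy extension, $TL^\circ$ stably extends to a Lagrangian subbundle over $D^*S^n$. Extend it by $TL$ over $C$. Since $M\simeq D^*S^n\cup C$, the pair $(M,L)$ is stably polarised. This completes the proof of Theorem 3. ∎

## 4. Proof of Theorem 2

We replace finite CW complexes by homotopy equivalent simplicial complexes of the same dimension. The fundamental groups below are $1$, $\mathbb Z$ or $\mathbb Z/2$. Their Whitehead groups vanish, so all homotopy equivalences are simple.

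Since $\dim\Sigma K\le n-e-1$, the map $\rho$ has a homotopy section. So if $f$ acts nontrivially on a homology or cohomology theory of $K$, then $\phi$ acts nontrivially on that of $L$.

**Proof of (a).** If $E$ is a wedge of shifts of $H\mathbb F_2$, apply [HLL].

Otherwise, we claim that $\pi_*E\to\pi_*(E\wedge MO)$ is not injective. By Thom's theorem, $MO$ is a wedge of shifts of $H\mathbb F_2$, and hence so is $E\wedge MO$. If the map were injective, it would have an $\mathbb F_2$-linear retraction. This retraction is realised by a map from $E\wedge MO$ to the Eilenberg–Mac Lane spectrum of $\pi_*E$. The composite from $E$ would be an equivalence, a contradiction.

Hence there is a finite real Grassmannian $B$, with tautological bundle $V$ of rank $k\ge2$, such that the fibre inclusion $\iota:S^k\to\mathrm{Th}(V)$ is not injective on $\tilde E_*$. Put $Z=\Sigma(\mathrm{Th}(V)/S^k)$. There is a cofibre sequence
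$$Z\xrightarrow{\ \partial\ }S^{k+2}\xrightarrow{\ \Sigma^2\iota\ }\Sigma^2\mathrm{Th}(V),$$
so $\partial_*\neq0$ on $\tilde E_*$.

Let $K=(B\times S^{k+2})\vee Z$. Let $f$ be the identity on the first summand and $\mathrm{id}+\partial$ on the suspension $Z$, where $\partial$ lands in the sphere over the base point of $B$. This is a homotopy equivalence, with inverse given by $\mathrm{id}-\partial$. It commutes with the projection $K\to B$, so it lifts to the pullback of $V$.

On the Thom spectrum, the difference between this lift and the identity factors through
$$\iota\wedge\partial:S^k\wedge Z\to\mathrm{Th}(V)\wedge S^{k+2}.$$
Up to sign, this is a suspension of $\Sigma^2\iota\circ\partial$, which is null. So Theorem 3 applies.

On the summand $\tilde E_*(Z)$, the map $f_*-1$ is $\partial_*$ followed by a split injection. It is nonzero, which proves (a).

**Proof of (b).** Let $K$ be the wedge of $S^1$ and $r$ copies of $S^2$. Let $V$ be the pullback of the Möbius bundle under $K\to S^1$. Then $\pi_2K=\mathbb Z[t^{\pm1}]^r$. Each $A\in GL_r(\mathbb Z[t^{\pm1}])$ defines a self-equivalence $f_A$ fixing $S^1$. Lift it to $V$ by the identity over $S^1$.

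The map $f_A$ acts on $H_2(K;\mathbb Z)$ by $A(1)$. By the twisted Thom isomorphism, it acts on $H_3(\mathrm{Th}(V);\mathbb Z)$ by $A(-1)$.

The retraction $K\to S^1$ splits $\mathrm{Th}(V)$ stably as $\mathbb{RP}^2\vee\bigvee_rS^3$, compatibly with $f_A$. The induced map is the identity on the first summand and $A(-1)$ on the second. So Theorem 3, with $e=2$, applies whenever $A(-1)=I$.

Take $A=I+(1+t)E_{ij}$ with $i\neq j$, and $A=\mathrm{diag}(1,\dots,-t,\dots,1)$. On $H_3(L)\cong H_2(K)$ we obtain the matrices $I+2E_{ij}$ and the diagonal sign changes. By the Euclidean algorithm, these generate the level 2 congruence subgroup. By [HLL], the image of $\mathcal G_L$ is contained in that subgroup.

**Proof of (c).** Put $e=7$ if $p=2$, and $e=4p-3$ otherwise. There is an element $\alpha\in\pi_e(S^3)$ of order $p$, and the stable stem $\pi^s_{e-3}$ has no $p$-torsion [T]. So $\alpha$ is stably null. Its first suspension $\Sigma\alpha$ still has order $p$, because $S^3$ is an $H$-space and hence a retract of $\Omega S^4$.

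Take $K=S^3\vee S^e$ with $V$ trivial. Let $f$ be the identity on $S^3$ and $\mathrm{id}+\alpha$ on $S^e$. It is stably the identity. Theorem 3 gives a stably polarised pair with $n=4e+7$ and a monodromy $\phi$.

On $\pi_{e+1}(L)\cong\pi_{e+1}(S^4\vee S^{e+1})$, the map $\phi_*$ fixes $\Sigma\alpha$ and sends the class $\iota$ of the second sphere to $\iota+\Sigma\alpha$. The orbit of $\iota$ has exactly $p$ elements. So $p$ divides the order of $\mathcal H_L$, which is finite by Theorem 1(c). ∎

**Remark (complex $K$-theory).** Run the construction in (a) with $B=SU(3)/SO(3)$ and $V=TB$. This bundle is not spin$^c$, so $\iota^*$ is not onto in $KU$-cohomology, and $\partial^*\ne0$. We obtain a 2-connected, hence spin, exact Lagrangian whose monodromy acts nontrivially on $KU^*(L)$.

The spin criterion for $KU$-orientability in [P, Proposition 1.14(3)] must therefore be strengthened. Its proof gives a stable complex structure on the index bundle over a 2-skeleton, whereas a spin$^c$ structure requires one that extends over the 3-skeleton. The argument works if $TL$ is stably trivial over the 4-skeleton. We have not used that criterion, and [P, Theorem 1.8] is unaffected.
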